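\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\Roff}{R_{\mathrm{off}}}
\newcommand{\Rofflin}{R_{\mathrm{off}}^{\mathrm{lin}}}
\newcommand{\Ron}{\bar{R}^\star}
\newcommand{\Ronlin}{\bar{R}^\star_{\mathrm{lin}}}

\begin{document}

\title{Sharper Bounds for Online Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server is connected through a shared link to $K$ users, each with a cache
of size $M$ files, who request files from a slowly changing set of $N\geq K$
popular ones. Up to an additive constant, Pedarsani, Maddah-Ali, and Niesen
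determined the optimal long-term average rate of this system within a factor
of $24$, and the best factor known since is $4.02$. For large $K$, we reduce
the factor to $27/16$, and to $3/2$ when $KM/N$ is an integer or is large.
This also improves on the factor of $2$ known for the offline problem. For
linear cache placement and arbitrary delivery, we close the gap: the factor
tends to one as $K$ and $M$ grow, and the centralized scheme of Maddah-Ali
and Niesen is exactly optimal offline once $N\geq(K^3-K)/2$. Without any
restriction on the scheme, the ratio of the optimal online and offline rates
tends to one as these rates grow. Whether nonlinear placement can help
remains open; we show that Shannon-type inequalities alone cannot bring the
factor below $4/\pi$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Caches near the end users relieve a content distribution network only as long
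as they hold content that is still in demand. Since popularity changes over
time, they have to be refreshed while the network is running, using the same
link that serves the requests. This paper asks how small the load on that
link can be made.

For a single cache, this is the classical paging problem~\cite{sleator}. For
several caches behind a shared link, Maddah-Ali and Niesen~\cite{man,mandec}
showed that coded multicasting gives large gains in the \emph{offline}
setting, in which the caches are filled in advance at no cost. Pedarsani,
Maddah-Ali, and Niesen~\cite{pmn} introduced the \emph{online} problem. They
proved that its optimal long-term average rate $\Ron$ satisfies
\begin{equation}
    \label{eq:pmn}
    \tfrac{1}{12}R(M,N,K)\leq\Ron\leq 2R(M,N,K)+6,
\end{equation}
where $R(M,N,K)=(N/M-1)\bigl(1-(1-M/N)^K\bigr)$ is the rate of the
decentralized scheme of~\cite{mandec}. Variants of their model are studied
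in~\cite{yan,azimi,peter}.

Progress on~\eqref{eq:pmn} has come from better offline converses. The factor
$12$ was lowered in~\cite{ghasemi,wang}, and then to $2.00884$ by Yu,
Maddah-Ali, and Avestimehr~\cite{yma}. As noted there, this reduces the
multiplicative gap in~\eqref{eq:pmn} from $24$ to $4.01768$. To our
knowledge, these are still the best general results; see~\cite{tuninetti} for
a recent account of the offline problem. The centralized scheme of~\cite{man}
is known to be optimal under uncoded placement~\cite{wan,ymaexact}. Under
coded placement and for $N\to\infty$, it is shown in~\cite{yma} to be optimal
if $K\leq5$, and for larger $K$ if $KM/N$ is at most one or at least about
$K/2$. The optimal linear tradeoff is known for $N=K=3$~\cite{caoxu}.

In this paper, we tighten both sides of~\eqref{eq:pmn}. On the achievability
side, we remove the factor $2$. On the converse side, we pass the factor $2$
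of~\cite{yma} by tracking a \emph{product} of two entropic quantities. We
then show that no constant factor is lost if the caches are linear functions
of the files. The proof superimposes many copies of a given scheme so as to
remove all coding across files.

Section~\ref{sec:background} recalls the centralized scheme, and
Section~\ref{sec:problem} describes the model. The results, together with
what they leave open, are stated in Section~\ref{sec:main}.
Sections~\ref{sec:proof1}--\ref{sec:proof3} and the appendices contain the
proofs.

\section{Background on Coded Caching}
\label{sec:background}

Write $[K]\defeq\{1,\dots,K\}$ and $x^+\defeq\max\{x,0\}$, and set
\begin{equation*}
    r\defeq KM/N.
\end{equation*}
For integer $r$, the centralized scheme of~\cite{man} splits each file into
$\binom{K}{r}$ equal parts, one for each set of $r$ users, and stores each
part at the users in its set. For each set of $r+1$ users, the server sends
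the XOR of the $r+1$ parts that one of them wants and the other $r$ hold.
This serves any requests at rate $(K-r)/(r+1)$.

\begin{example}[\emph{Centralized Scheme~\cite{man}}]
    Let $K=3$ and $r=1$, so that user $k$ stores the $k$th third of every
    file. If the users request $A$, $B$, and $C$, the server sends
    $A_2\oplus B_1$, $A_3\oplus C_1$, and $B_3\oplus C_2$. The rate is one.
\end{example}

Other values of $r$ are handled by memory sharing. The resulting rate is
\begin{equation*}
    \Rc=\Rc(M,N,K)\defeq f_K(KM/N)-1,
\end{equation*}
where $f_K(r)\defeq1$ for $r\geq K$ and
\begin{equation}
    \label{eq:f}
    f_K(r)\defeq(K+1)\frac{2n-r}{n(n+1)}
    \qquad\text{for } n-1\leq r\leq n,\quad n\in[K].
\end{equation}
It satisfies $\Rc\leq R(M,N,K)$~\cite{yma}.

We use two properties of $f_K$. First, $f_K(r)$ is nonincreasing and
$rf_K(r)$ is nondecreasing. Hence
\begin{equation}
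    \label{eq:scale}
    f_K(r/\lambda)\leq\lambda f_K(r)\quad\text{for }\lambda\geq1,
    \qquad\text{and}\qquad
    \Rc+1\leq N/M\quad\text{for }M\leq N.
\end{equation}
Second, $(2n-r)(r+1)=n(n+1)+(r-n+1)(n-r)$. For $r\leq K$ and
$n=\max\{1,\lceil r\rceil\}$, this gives
\begin{equation}
    \label{eq:q}
    q\leq\Rc+1\leq\Bigl(1+\frac{1}{4n(n+1)}\Bigr)q,
    \qquad\text{where}\quad q\defeq\frac{K+1}{r+1}.
\end{equation}
Moreover, $\Rc+1=q$ if $r$ is an integer.

A key feature for us is that this placement treats each file separately. One
file can therefore be replaced without touching the others.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{pmn}. Files are independent and uniformly
distributed strings of $F$ bits, where $F$ may be taken arbitrarily large. In
slot $t$, there is a set $\mc{N}_t$ of $N\geq K$ popular files. With
probability $p$, the set $\mc{N}_{t+1}$ is obtained from $\mc{N}_t$ by
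replacing a uniformly chosen file with one that has never appeared before; we
call this an \emph{arrival} in slot $t+1$. Otherwise
$\mc{N}_{t+1}=\mc{N}_t$. The request vector $d_t$ consists of $K$ distinct
files drawn uniformly from $\mc{N}_t$.

Each user has a cache of $MF$ bits, with $0\leq M\leq N$. In slot $t$, the
server broadcasts a prefix-free message of $R_tF$ bits, chosen on the basis
of $d_t$ and the cache contents. Each user must recover its requested file
from this message and its cache.\footnote{Decoding enters our lower bounds
only through the vanishing of conditional entropies. By Fano's inequality,
they also hold if an error probability that vanishes as $F\to\infty$ is
allowed.} It then updates its cache as a function of the old cache content,
the message, and the requests so far. As in~\cite{pmn}, bookkeeping that is
determined by past requests, such as the names and the order of the cached
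files, is part of the cache state and is not charged to the memory. The
infimum of
\begin{equation*}
    \bar{R}\defeq\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E(R_t)
\end{equation*}
over all such online schemes is denoted by $\Ron$.

In the offline problem, there are $N$ fixed files $W_1,\dots,W_N$, and the
cache contents $Z_1,\dots,Z_K$ are arbitrary functions of them. For each $d$
in the set $\mc{D}$ of vectors of $K$ distinct indices in $[N]$, the server
sends a message $X_d$ from which user $k$, knowing $Z_k$, recovers $W_{d_k}$.
Let $\Roff$ be the infimum of the expected rate for $d$ uniform on $\mc{D}$.
Lower bounds on $\Roff$ also apply to the peak rate considered
in~\cite{man,yma}.

A scheme has \emph{linear placement} if the files are vectors over a finite
field and each cache content is a linear function of the files. In the online
case, this function may depend on the past requests and on the randomness of
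the scheme. Coding across files is allowed, and the delivery may be
nonlinear. We write $\Ronlin$ and $\Rofflin$ for the optimal rates under this
restriction.

\section{Main Results}
\label{sec:main}

Section~\ref{sec:algo} describes the online scheme,
Section~\ref{sec:theory} states the bounds, and Section~\ref{sec:limits}
discusses the remaining gap.

\subsection{An Online Caching Algorithm}
\label{sec:algo}

We combine the least-recently sent (LRS) eviction rule of~\cite{pmn} with the
centralized placement. The analysis in~\cite{pmn} treats random eviction from
a list of $1.4N$ files. By analyzing LRS itself, we can use a list of only
\begin{equation*}
    L\defeq N+D,\qquad D\defeq\bigl\lfloor(N/K)\ln K\bigr\rfloor
\end{equation*}
files. The list consists of the $L$ distinct files most recently requested by
any user, with ties broken by user index. Initially, it is filled with dummy
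files. The listed files are cached with the centralized placement for $L$
files and memory $M$. A request for an unlisted file is called a \emph{miss}.
In each slot, the system operates as follows.
\begin{enumerate}
    \item The server sends each missed file uncoded.
    \item The server runs the centralized delivery, in which the users that
        missed are assigned arbitrary listed files.
    \item The list is updated. Each user discards its parts of the files that
        left the list and stores its parts of the files that entered it.
\end{enumerate}
The last step is possible because the entering files are exactly the missed
ones, which all users have just received.

\subsection{Theoretical Results}
\label{sec:theory}

Our first result holds for arbitrary schemes and all parameters.

\begin{theorem}
    \label{thm1}
    With $q=(K+1)/(1+KM/N)$,
    \begin{equation*}
        \frac23\,q-1\;\leq\;\Roff\;\leq\;\Ron
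        \;\leq\;\Bigl(1+\frac{\ln K}{K}\Bigr)(\Rc+1)+p.
    \end{equation*}
\end{theorem}

The proof is given in Section~\ref{sec:proof1}. The upper bound is smaller
than the one in~\eqref{eq:pmn} for all parameters. By~\eqref{eq:q}, the two
bounds agree, up to an additive constant, within a factor of
\begin{equation*}
    \frac32\Bigl(1+\frac{1}{4n(n+1)}\Bigr)\Bigl(1+\frac{\ln K}{K}\Bigr),
    \qquad n=\max\{1,\lceil r\rceil\}.
\end{equation*}
The middle term is at most $9/8$, tends to one as $r$ grows, and can be
dropped if $r$ is an integer.

For the offline problem, we obtain $\Rc+1\leq\frac{27}{16}(\Roff+1)$, with
$\frac32$ in place of $\frac{27}{16}$ for integer $r$. The factor $2.00884$
of~\cite{yma} involves no additive constant, and the converse given there
remains the better one for small $r$ or small rates.

For linear placement, the constant factor disappears.

\begin{theorem}
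    \label{thm2}
    For all $M>0$,
    \begin{equation*}
        \frac{\Rc+1}{(1+M^{-1/2})^2}-1\;\leq\;\Rofflin\;\leq\;\Ronlin
        \;\leq\;\Bigl(1+\frac{\ln K}{K}\Bigr)(\Rc+1)+p.
    \end{equation*}
    If moreover $N\geq\frac{K^3-K}{n(n+1)}$ for $n=\lceil KM/N\rceil$, then
    \begin{equation*}
        \Rofflin=\Rc
        \qquad\text{and}\qquad
        \Rc\leq\Ronlin\leq\Rc+\ln K+\tfrac52.
    \end{equation*}
\end{theorem}

The proof is given in Section~\ref{sec:proof2}. Thus
$(\Ronlin+1)/(\Rc+1)\to1$ as $K,M\to\infty$, uniformly in $N$ and $p$. For
$N\geq(K^3-K)/2$, the theorem determines the entire offline tradeoff under
linear placement, for any number of users.

The next result compares the two optimal rates directly, although neither is
known.

\begin{theorem}
    \label{thm3}
    For all parameters,
    \begin{equation*}
        \Roff\leq\Ron\leq\Roff+25\,(\Roff+1)^{2/3}.
    \end{equation*}
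    The same holds for $\Rofflin$ and $\Ronlin$.
\end{theorem}

The proof is given in Section~\ref{sec:proof3}. To first order, operating
online therefore costs nothing, and the gap left in Theorem~\ref{thm1} is
entirely a gap in the offline problem.

\subsection{The Remaining Gap}
\label{sec:limits}

Some condition such as $M\to\infty$ is needed in Theorem~\ref{thm2}. For
$N=K$ and $M=1/2$, the linear scheme of G\'omez-Vilardeb\'o~\cite{gv} has
rate $(2K-1)/3$, whereas $\Rc=(3K-1)/4$. By Theorem~\ref{thm3}, this gain
carries over to the online problem. We do not determine the optimal rate in
this regime.

One would also like to remove the linearity assumption from
Theorem~\ref{thm2}, and we have not been able to do so. The following result,
proved in Appendix~\ref{app:shannon}, shows that the usual converse technique
cannot.

\begin{proposition}
    \label{prop}
    For all $N\geq K$ and $M>0$, there is a monotone submodular function
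    $\tilde H$ on the subsets of the symbols $W_i$, $Z_k$, $X_d$
    ($i\in[N]$, $k\in[K]$, $d\in[N]^K$) with the following properties. It
    equals $j$ on any set of $j$ files and $N$ on the set of all symbols, and
    \begin{equation*}
        \tilde H(Z_k)\leq M,\qquad
        \tilde H(X_d)\leq\frac{\pi N}{4M},\qquad
        \tilde H(W_{d_k},Z_k,X_d)=\tilde H(Z_k,X_d).
    \end{equation*}
\end{proposition}

For $1\ll N/M\ll K$, we have $\Rc\sim N/M$. In this regime, the best lower
bound on $\Roff$ that follows from Shannon-type inequalities among files,
caches, and messages thus lies asymptotically between $\frac23\Rc$ and
$\frac\pi4\Rc$.

\section{Proof of Theorem~\ref{thm1}}
\label{sec:proof1}

We analyze the algorithm of Section~\ref{sec:algo} in
Section~\ref{sec:upper} and prove the converse in Section~\ref{sec:lower}.

\subsection{Upper Bound in Theorem~\ref{thm1}}
\label{sec:upper}

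\begin{lemma}
    \label{lem:miss}
    The long-term average of the expected number of misses per slot is at
    most $1+p$.
\end{lemma}

\begin{IEEEproof}
    The expected number of files that are requested for the first time during
    the first $T$ slots is at most $N+pT$. We charge every other miss to the
    preceding request for the same file.

    Suppose that file $i$ is requested in slot $t$ and that its next request,
    in slot $t'$, is a miss. Then at least $L$ other files were requested in
    slots $t,\dots,t'-1$. These files and $i$ all belong to
    $\mc{N}_t\cup\dots\cup\mc{N}_{t'-1}$, so at least $L+1-N=D+1$ of the
    slots $t+1,\dots,t'-1$ have an arrival. Since files never return, $i$ is
    popular but not requested in each of the first $D+1$ slots after $t$ that
    have an arrival.

    Given the sets $\mc{N}_1,\mc{N}_2,\dots$, the requests in different slots
    are independent, and a popular file is requested with probability $K/N$.
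    The event above therefore has probability at most
    \begin{equation*}
        (1-K/N)^{D+1}\leq e^{-K(D+1)/N}\leq1/K.
    \end{equation*}
    Each slot has $K$ requests, so it is charged at most one miss in
    expectation.
\end{IEEEproof}

The rate in a slot is at most $\Rc(M,L,K)$ plus the number of misses.
Lemma~\ref{lem:miss} and~\eqref{eq:scale} give
\begin{equation*}
    \bar{R}\leq f_K(rN/L)+p\leq\frac LN f_K(r)+p
    \leq\Bigl(1+\frac{\ln K}{K}\Bigr)(\Rc+1)+p,
\end{equation*}
which is the claimed upper bound.\hfill\IEEEQED

\subsection{Lower Bound in Theorem~\ref{thm1}}
\label{sec:lower}

Fix an online scheme and a slot $t$. Condition on $\mc{N}_t$, the past
requests, the randomness of the scheme, and the contents of all files outside
$\mc{N}_t$. The popular files are still independent and uniform, the caches
are functions of them, and $d_t$ is still uniform. What remains is an offline
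scheme, so that $\E(R_t)\geq\Roff$ and $\Ron\geq\Roff$. Linear caches become
affine under this conditioning, and subtracting constants gives
$\Ronlin\geq\Rofflin$.

Now fix an offline scheme of rate $R$, and measure entropies in units of one
file. As in~\cite{tian}, we may assume that all joint entropies are invariant
under permutations of the users and of the files. Indeed, it suffices to run
one copy of the scheme for each pair of permutations, on separate parts of
the files. This preserves $M$, $R$, and linearity, and afterwards
$H(X_d)\leq R$ for every $d\in\mc{D}$.

Write $W_{[i]}\defeq(W_1,\dots,W_{\min\{i,N\}})$, and similarly for other
sequences. For $0\leq s\leq K$ and $i\geq0$, define
\begin{align*}
    h_s(i)&\defeq H(W_{[N]}\mid Z_{[s]},W_{[i]}),\\
    \rho_s&\defeq H(X_d\mid Z_{[s]},W_{d_1},\dots,W_{d_s}).
\end{align*}
By symmetry, $\rho_s$ does not depend on $d$. Clearly $\rho_0\leq R$, the
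function $h_s(i)$ is nonincreasing in both $s$ and $i$, and
$h_s(i)\geq N-i-sM$. The difference
\begin{equation*}
    \zeta_s(i)\defeq h_s(i)-h_{s+1}(i)=H(Z_{s+1}\mid Z_{[s]},W_{[i]})
\end{equation*}
is nonincreasing in $i$.

Our first ingredient is the standard step of adding one user at a
time~\cite{wang,yma}. For $s<K$ and $d=(1,\dots,K)$, user $s+1$ decodes
$W_{s+1}$, so that
\begin{equation*}
    \rho_s\geq H(X_d\mid Z_{[s+1]},W_{[s]})
    =H(W_{s+1}\mid Z_{[s+1]},W_{[s]})+\rho_{s+1}.
\end{equation*}
By symmetry, and since conditioning reduces entropy, it follows that
\begin{equation}
    \label{eq:delta}
    \delta_s\defeq\rho_s-\rho_{s+1}\geq h_{s+1}(i)-h_{s+1}(i+1)\geq0
    \qquad\text{for all } i\geq s.
\end{equation}

The second ingredient adds one message at a time. It is an abstract form of
the argument with shifted demands behind~\cite[Theorem~4]{yma}.

\begin{lemma}
    \label{lem:grid}
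    Let $C$, $A_1,\dots,A_m$, $Y_1,\dots,Y_n$, and $V_{1-n},\dots,V_{m-1}$ be
    random variables such that $H(A_b\mid C,Y_l,V_{b-l})=0$ for all $b\in[m]$
    and $l\in[n]$. Then
    \begin{equation*}
        \sum_{l=1}^nH(A_{[m]}\mid C,Y_{[l]})
        \leq\sum_{l=0}^{n-1}H(V_{-l}\mid C,Y_{[l]})
        +\sum_{b=1}^{m-1}H(V_b\mid C,A_{[b]}).
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    Let $e(b,l)\defeq H(V_{b-l}\mid C,Y_{[l]},A_{[b]})$. For $b\in[m]$ and
    $l\in[n]$,
    \begin{equation*}
        e(b-1,l-1)\geq H(V_{b-l}\mid C,Y_{[l]},A_{[b-1]})
        =H(A_b\mid C,Y_{[l]},A_{[b-1]})+e(b,l).
    \end{equation*}
    Sum over $b$ and $l$. The terms $e(b,l)$ telescope along the diagonals.
    Dropping the nonnegative terms with $b=m$ or $l=n$ and applying the chain
    rule proves the claim.
\end{IEEEproof}

We combine the two ingredients by showing that a product $\rho_sJ_s$
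decreases quickly with $s$. Set $\nu\defeq N/K$,
$\kappa\defeq\lceil\nu\rceil$, and $a_s\defeq\lfloor s\nu\rfloor$. Then
\begin{equation}
    \label{eq:a}
    a_s\geq s,\qquad N-a_s\leq(K-s)\kappa,\qquad
    a_{s+1}-a_s\geq\lfloor\nu\rfloor\geq\kappa/2.
\end{equation}
For $0\leq s<K$, define
\begin{equation*}
    J_s\defeq\sum_{i>a_s}h_s(i),\qquad
    J_s'\defeq\sum_{i>a_s}h_{s+1}(i),\qquad
    g_s\defeq h_{s+1}(a_s),
\end{equation*}
and put $J_K\defeq0$ and $g_K\defeq0$.

\begin{lemma}
    \label{lem:three}
    For $0\leq s<K$,
    \begin{align}
        J_s'&\geq\sum_{j\geq1}(g_s-j\delta_s)^+,\label{eq:one}\\
        J_s-J_s'&\geq\kappa\sum_{j\geq1}(g_s-j\kappa\rho_s)^+,\label{eq:two}\\
        J_s'-J_{s+1}&\geq\kappa g_{s+1}/2.\label{eq:three}
    \end{align}
\end{lemma}

\begin{IEEEproof}
    By~\eqref{eq:delta}, $h_{s+1}(a_s+j)\geq g_s-j\delta_s$, which
    gives~\eqref{eq:one}. The left side of~\eqref{eq:three} is a sum of
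    $a_{s+1}-a_s\geq\kappa/2$ terms, each of which is at least
    $h_{s+1}(a_{s+1})\geq g_{s+1}$.

    To prove~\eqref{eq:two}, let $C\defeq(Z_{[s]},W_{[a_s]})$. Divide the
    remaining files into consecutive blocks $A_1,\dots,A_m$ of $\kappa$
    files, the last one possibly shorter. By~\eqref{eq:a}, $m\leq K-s$. For
    an integer $u$, let $V_u$ be the cache of user $s+1+(u\bmod m)$.

    For each $l\geq1$, we form a tuple $Y_l$ of $\kappa$ messages. In the
    demand for the $j$th of them, users $1,\dots,s$ request files
    $1,\dots,s$, and the owner of $V_{b-l}$ requests the $j$th file of $A_b$
    if there is one. The other users request arbitrary unused files, so that
    the demand lies in $\mc{D}$. Then $Y_l$ and $V_{b-l}$ determine $A_b$,
    and $H(Y_l\mid C)\leq\kappa\rho_s$. Consequently,
    \begin{align*}
        H(A_{[m]}\mid C,Y_{[l]})&\geq h_s(a_s)-l\kappa\rho_s,\\
        H(V_{-l}\mid C,Y_{[l]})&\leq\zeta_s(a_s)=h_s(a_s)-g_s,\\
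        H(V_b\mid C,A_{[b]})&=\zeta_s(a_s+b\kappa).
    \end{align*}
    For every $n\geq1$, Lemma~\ref{lem:grid} and the monotonicity of
    $\zeta_s$ now give
    \begin{equation*}
        \sum_{l=1}^n(g_s-l\kappa\rho_s)
        \leq\sum_{b\geq1}\zeta_s(a_s+b\kappa)
        \leq\frac1\kappa\sum_{i>a_s}\zeta_s(i)
        =\frac{J_s-J_s'}{\kappa}.
    \end{equation*}
    Taking the supremum over $n$ and using $J_s\geq J_s'$
    proves~\eqref{eq:two}.
\end{IEEEproof}

In Appendix~\ref{app:sums}, we check that for $x,y\geq0$ and finite $S$,
\begin{equation}
    \label{eq:sum1}
    S\geq\sum_{j\geq1}(x-jy)^+
    \quad\Longrightarrow\quad
    yS\geq\frac{x^2-xy}{2}.
\end{equation}
Applying this to~\eqref{eq:one} and~\eqref{eq:two}, and
using~\eqref{eq:three},
\begin{align*}
    \rho_sJ_s-\rho_{s+1}J_{s+1}
    &=\delta_sJ_s'+\rho_s(J_s-J_s')+\rho_{s+1}(J_s'-J_{s+1})\\
    &\geq g_s^2-\frac12\delta_sg_s
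    -\frac\kappa2\bigl(\rho_sg_s-\rho_{s+1}g_{s+1}\bigr).
\end{align*}
Sum over $s=0,\dots,K-1$. Since $J_0=N(N-1)/2$, $g_s\leq N$, and
$\sum_s\delta_s\leq\rho_0$, we obtain
\begin{equation}
    \label{eq:main}
    \frac{N(N+\kappa)}{2}\,\rho_0\geq\sum_{s=0}^{K-1}g_s^2.
\end{equation}

It remains to evaluate this bound. We have
$N(N+\kappa)\leq(N+\nu)^2$ because $\kappa\leq2\nu$. Also,
$q=(N+\nu)/(M+\nu)$, so that
\begin{equation*}
    g_s\geq N-s\nu-(s+1)M=(N+\nu)\Bigl(1-\frac{s+1}{q}\Bigr).
\end{equation*}
As $g_s\geq0$ and $q\leq K+1$, inequality~\eqref{eq:main} yields
\begin{equation}
    \label{eq:sum2}
    R\geq2\sum_{j\geq1}\bigl((1-j/q)^+\bigr)^2\geq\frac23\,q-1,
\end{equation}
where the last step is again checked in Appendix~\ref{app:sums}. This
completes the proof of Theorem~\ref{thm1}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm2}}
\label{sec:proof2}

The algorithm of Section~\ref{sec:algo} has linear placement, and we have
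seen that $\Ronlin\geq\Rofflin$. It thus suffices to bound $\Rofflin$ from
below. Fix a symmetric offline scheme of rate $R$ with linear placement, and
define
\begin{equation*}
    \mu_0\defeq I(W_1;Z_1),\qquad
    \mu_1\defeq\frac{H(Z_1\mid W_{[K-1]})}{N-K+1}.
\end{equation*}
The files are independent, so $I(W_{[i]};Z_1)\geq i\mu_0$. Together
with~\eqref{eq:delta} for $s=0$, this gives
\begin{equation}
    \label{eq:mu}
    N\mu_0\leq M,\qquad
    (N-K+1)\mu_1\leq M-(K-1)\mu_0,\qquad
    \rho_1\leq R-1+\mu_0.
\end{equation}

\subsection{Removing the Coding Across Files}

In the notation of Lemma~\ref{lem:grid}, we would like
$H(V_b\mid C,A_{[b]})$ to decrease linearly in $b$. This can fail if the
cache mixes different files, which is why~\cite[Theorem~4]{yma} is tight only
on part of the range. We therefore build larger files that are cached
separately, but are still delivered by the given scheme.

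Call a value $w$ of $W_{[N]}$ a \emph{library}, and write $Z_k(w)$ and
$X_d(w)$ for the corresponding cache contents and messages. A \emph{large
file} is a family $A=(A^c)_c$ of libraries, indexed by the vectors $c$ of
$K-1$ distinct elements of $[N]$, in which the files $c_1,\dots,c_{K-1}$ of
$A^c$ are zero. For $d\in\mc{D}$, let $d_{-k}$ be $d$ with its $k$th entry
deleted. For each $k$, the map $d\mapsto(d_{-k},d_k)$ is a bijection from
$\mc{D}$ to the pairs $(c,i)$ with $i$ not an entry of $c$. In particular, a
large file consists of $|\mc{D}|$ ordinary files.

\begin{example}[\emph{Superposition}]
    Let $K=2$, and suppose that users one and two want the large files $A$
    and $B$. For each $i\neq j$, the server sends $X_{(i,j)}(A^j+B^i)$. By
    linearity, user one can compute $Z_1(A^j+B^i)$ from $Z_1(A^j)$ and
    $Z_1(B^i)$, and hence it recovers file $i$ of $A^j+B^i$. This is file $i$
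    of $A^j$, because file $i$ of $B^i$ is zero. Similarly, user two recovers
    file $j$ of $B^i$. Each stored value is used for $N-1$ different
    messages.
\end{example}

Running a given scheme on a linear transform of the files is also the idea of
the hotplug construction in~\cite{tuninetti}. Here we use it to prove a
converse.

\begin{lemma}
    \label{lem:lin}
    For $n\in[K]$ and $m=K-n$,
    \begin{equation*}
        \binom{n+1}{2}\rho_1+\binom{m+1}{2}\mu_1\geq mn(1-\mu_1).
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    We may assume $m\geq1$. Let $A_1,\dots,A_m$ be independent uniform large
    files, and let $C=(U_{l,d})_{l\in[n],\,d\in\mc{D}}$ be a family of
    independent uniform libraries, independent of the large files. In round
    $l\in[n]$, assign $A_b$ to user
    \begin{equation*}
        k(b,l)\defeq b-l+n+1\in[K],\qquad b\in[m].
    \end{equation*}
    The other users are idle in that round. Define
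    \begin{align*}
        w_{l,d}&\defeq U_{l,d}+\sum_{b=1}^mA_b^{d_{-k(b,l)}},\\
        Y_l&\defeq\bigl(X_d(w_{l,d})\bigr)_{d\in\mc{D}},\\
        V_u&\defeq\bigl(Z_{u+n+1}(A_b^c)\bigr)_{b,c},
        \qquad -n\leq u\leq m-1.
    \end{align*}
    Thus $V_u$ belongs to user $u+n+1$. In this proof, we measure entropies
    of these variables in units of one large file. We make three
    observations.

    First, by linearity, $C$ and $V_u$ determine $Z_k(w_{l,d})$ for
    $k=u+n+1$ and all $l,d$. With $Y_l$, user $k$ therefore recovers file
    $d_k$ of $w_{l,d}$. The summands assigned to other users vanish on this
    file, since $d_k$ is an entry of $d_{-k'}$ for $k'\neq k$. If $k=k(b,l)$,
    the user thus obtains file $d_k$ of $A_b^{d_{-k}}$ for every $d$, which
    is all of $A_b$. Hence $H(A_b\mid C,Y_l,V_{b-l})=0$.

    Second, suppose that user $k=u+n+1$ is idle in round $l$. Then file $d_k$
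    of $w_{l,d}$ equals file $d_k$ of $U_{l,d}$, so $C$ and $V_u$ determine
    both this file and $Z_k(w_{l,d})$. The library $w_{l,d}$ is uniform.
    Given $C$ and $V_u$, each of the $|\mc{D}|$ messages in $Y_l$ therefore
    has entropy at most $\rho_1$ ordinary files, that is,
    $H(Y_l\mid C,V_u)\leq\rho_1$. The owner of $V_{-l}$ is idle in rounds
    $1,\dots,l$.

    Third, by linearity and symmetry, $Z_k(A_b^c)$ has entropy
    $H(Z_1\mid W_{[K-1]})$ ordinary files. There are $|\mc{D}|/(N-K+1)$
    indices $c$, and the libraries $A_b^c$ are independent. Hence
    \begin{equation*}
        H(V_u\mid C,A_{[b]})=(m-b)\mu_1,\qquad
        H(A_{[m]}\mid C,V_u)=m(1-\mu_1).
    \end{equation*}

    Now apply Lemma~\ref{lem:grid}. Since $V_{-l}$ is a function of
    $A_{[m]}$,
    \begin{equation*}
        H(A_{[m]}\mid C,Y_{[l]})-H(V_{-l}\mid C,Y_{[l]})
        =H(A_{[m]}\mid C,Y_{[l]},V_{-l}).
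    \end{equation*}
    We use this identity for $1\leq l<n$, and the fact that conditioning
    reduces entropy for $l=n$, to obtain
    \begin{equation*}
        \sum_{l=1}^nH(A_{[m]}\mid C,Y_{[l]},V_{-l})
        \leq\sum_{b=0}^{m-1}(m-b)\mu_1=\binom{m+1}{2}\mu_1.
    \end{equation*}
    By the second and third observations, the $l$th term on the left is at
    least $m(1-\mu_1)-l\rho_1$. Summing over $l$ completes the proof.
\end{IEEEproof}

\subsection{Lower Bounds in Theorem~\ref{thm2}}

Let $\theta\defeq\frac{K(K+1)}{n(n+1)}\geq1$. We have
$mn+\binom{m+1}{2}=(\theta-1)\binom{n+1}{2}$, so Lemma~\ref{lem:lin} and the
last inequality in~\eqref{eq:mu} give
\begin{equation}
    \label{eq:line}
    R+1\geq\frac{2(K+1)}{n+1}-\mu_0-(\theta-1)\mu_1
    \qquad\text{for all } n\in[K].
\end{equation}
By~\eqref{eq:f}, $f_K(K\mu)=\frac{2(K+1)}{n+1}-\theta\mu$ whenever
$n-1\leq K\mu\leq n$.

We start with the exact statement. Take $n=\lceil r\rceil$ and write
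$\mu_0=M/N-\Delta$. By~\eqref{eq:mu}, $\Delta\geq0$ and
$\mu_1\leq\frac MN+\frac{K-1}{N-K+1}\Delta$. Substituting
into~\eqref{eq:line},
\begin{equation*}
    R+1\geq f_K(r)+\frac{N-\theta(K-1)}{N-K+1}\,\Delta.
\end{equation*}
If $N\geq\theta(K-1)=\frac{K^3-K}{n(n+1)}$, then $R\geq\Rc$, and so
$\Rofflin=\Rc$. The stated bounds on $\Ronlin$ follow from $\Rc\leq K$ and
$(\ln K)/K\leq1/e$.

For general $N$, both $\mu_0$ and $\mu_1$ are at most $M/(N-K+1)$, and
hence~\eqref{eq:line} gives $R+1\geq f_K\bigl(KM/(N-K+1)\bigr)$. This is
trivial if the argument of $f_K$ exceeds $K$. A scheme for $K$ users also
serves any $k\leq K$ of them, so that
\begin{equation}
    \label{eq:k}
    R+1\geq f_k\Bigl(\frac{kM}{N-k+1}\Bigr)\qquad\text{for all } k\in[K].
\end{equation}
Choose $\varepsilon\defeq1/(1+\sqrt M)$ and
$k\defeq\min\{K,\lceil\varepsilon N\rceil\}$. Then
$N-k+1\geq(1-\varepsilon)N$.

If $k=K$, then~\eqref{eq:k} and~\eqref{eq:scale} give
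\begin{equation*}
    R+1\geq(1-\varepsilon)f_K(r)=\frac{\Rc+1}{1+M^{-1/2}}.
\end{equation*}
If $k<K$, then $k\geq\varepsilon N$. Using $f_k(x)\geq(k+1)/(x+1)$ and
then~\eqref{eq:scale},
\begin{equation*}
    \frac{1}{R+1}\leq\frac{1}{k+1}+\frac{M}{N-k+1}
    \leq\frac{1}{\varepsilon N}+\frac{M}{(1-\varepsilon)N}
    =\frac{(1+\sqrt M)^2}{N}
    \leq\frac{(1+M^{-1/2})^2}{\Rc+1}.
\end{equation*}
In both cases, we obtain the lower bound in
Theorem~\ref{thm2}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm3}}
\label{sec:proof3}

The lower bound was shown in Section~\ref{sec:lower}. For the upper bound,
let $Q\defeq\min\{K,N/M\}\geq1$. Then $\Rc\leq Q$, and
$Q\leq2q\leq3(\Roff+1)$ by Theorem~\ref{thm1}. Since
$12\cdot3^{2/3}<25$, it suffices to prove
\begin{equation}
    \label{eq:Q}
    \Ron\leq\Roff+12\,Q^{2/3}.
\end{equation}
If $Q\leq8$, then Theorem~\ref{thm1} gives $\Ron\leq4Q\leq8Q^{2/3}$. Assume
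then that $Q>8$, and set $\gamma\defeq Q^{-1/3}<1/2$ and
$B\defeq\lceil\gamma^2N\rceil$. From $\ln K\leq2K^{1/3}$ and $N\geq K\geq Q$,
we obtain
\begin{equation*}
    D+B\leq4\gamma^2N,\qquad L\leq\tfrac32N.
\end{equation*}

An optimal offline placement may not allow single files to be replaced, so we
rebuild it from time to time. We maintain the list of Section~\ref{sec:algo}
and count its misses. As soon as at least $B$ misses have occurred since the
last rebuild, the server broadcasts all $L$ files of the updated list. This
also serves the requests of that slot. The users then cache $N$ of these
files, the \emph{main} files, with a symmetric offline scheme of memory
$(1-\gamma)M$ that is arbitrarily close to optimal. The system starts with
one such broadcast of uniformly random dummy files.

The other $D$ files are \emph{side} files. Between rebuilds, each missed file
is sent uncoded and becomes a side file unless it is already a main or a side
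file. Every listed file is therefore a main or a side file, and there are at
most $D+B$ side files. They are cached with the centralized placement for
$D+B$ files and memory $\gamma M$. The long-term average rate has three
components.

\emph{Misses and rebuilds.} By Lemma~\ref{lem:miss}, these contribute at most
$2+2L/B\leq2+3\gamma^{-2}$.

\emph{Main files.} We run the offline delivery, assigning distinct unused
main files to the users that did not request one. By symmetry, the expected
rate does not depend on the demand. Sharing memory between an offline scheme
for $M$ and the centralized scheme for $M/2$ shows that we can achieve
\begin{equation*}
    (1-2\gamma)\Roff+2\gamma\Rc(M/2,N,K)\leq\Roff+4\gamma Q.
\end{equation*}

\emph{Side files.} If $Q=N/M$, we use the centralized delivery. Its rate is
at most $(D+B)/(\gamma M)\leq4\gamma Q$ by~\eqref{eq:scale}. If $Q=K$, we
send the requested side files uncoded. Given the past, each file is requested
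with probability at most $K/N$, so the expected rate is at most
$K(D+B)/N\leq4\gamma Q$.

The total is at most $\Roff+11Q^{2/3}+2$, which proves~\eqref{eq:Q}. The
construction preserves linearity of the placement, so the same argument
applies to $\Rofflin$ and $\Ronlin$.\hfill\IEEEQED

\appendices

\section{Proof of~\eqref{eq:sum1} and~\eqref{eq:sum2}}
\label{app:sums}

For a nonnegative convex function $\psi$ on $[0,\infty)$, the trapezoidal
rule gives
\begin{equation*}
    \sum_{j\geq1}\psi(j)\geq\int_0^\infty\psi(z)\,dz-\frac{\psi(0)}{2}.
\end{equation*}
Taking $\psi(z)=(x-zy)^+$ proves~\eqref{eq:sum1} for $y>0$. For $y=0$, the
finiteness of $S$ forces $x=0$. Taking $\psi(z)=((1-z/q)^+)^2$, whose
integral is $q/3$, proves the last step in~\eqref{eq:sum2}.

\section{Proof of Proposition~\ref{prop}}
\label{app:shannon}

For $0<y<1$, let $\phi_y$ be the centered bivariate normal density with unit
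variances and correlation $\varrho=2y-1$. For $\sigma,\lambda\geq0$, set
\begin{equation*}
    \omega_y\defeq-\sqrt{2\pi}\,(\partial_\sigma+\partial_\lambda)\phi_y
    =\sqrt{2\pi}\,\frac{\sigma+\lambda}{2y}\,\phi_y\geq0,
    \qquad
    u_y(\sigma,\lambda)\defeq\int_\sigma^\infty\!\!\int_\lambda^\infty\omega_y.
\end{equation*}
With $\bar\Phi$ the standard normal tail function,
\begin{equation*}
    u_y(\sigma,\lambda)
    =e^{-\sigma^2/2}\,
    \bar\Phi\Bigl(\frac{\lambda-\varrho\sigma}{\sqrt{1-\varrho^2}}\Bigr)
    +e^{-\lambda^2/2}\,
    \bar\Phi\Bigl(\frac{\sigma-\varrho\lambda}{\sqrt{1-\varrho^2}}\Bigr).
\end{equation*}
Hence $u_y(0,0)=1$. Away from the origin, $u_y\to0$ as $y\to0$, and
$u_y\to u_1\defeq e^{-\max\{\sigma,\lambda\}^2/2}$ as $y\to1$. Plackett's
identity $\partial_\varrho\phi=\partial_\sigma\partial_\lambda\phi$
\cite{plackett} gives $\partial_yu_y=2\omega_y$. Thus $u_y$ is nondecreasing
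in $y$ and nonincreasing in $\sigma$ and $\lambda$, and for $0<y\leq1$,
\begin{equation}
    \label{eq:v}
    v(\sigma,\lambda,y)\defeq\int_0^yu_z(\sigma,\lambda)\,dz
    =\frac12\int_\sigma^\infty\!\!\int_\lambda^\infty u_y.
\end{equation}
Put $v\defeq0$ for $y\leq0$.

Let $\alpha\defeq\sqrt{8/\pi}\,M/N$ and $\beta\defeq2/(N\alpha)$. For
integers $s,l,i\geq0$, define
\begin{equation*}
    G(s,l,i)\defeq Nv(s\alpha,l\beta,1-i/N).
\end{equation*}
The two expressions in~\eqref{eq:v} show that $G$ is nonincreasing in each
argument and that all its second differences, pure and mixed, are
nonnegative. Moreover, for $i<N$ and $y=1-i/N$, the mixed difference of $G$
in $(s,l)$ is at least
\begin{equation*}
    \frac{N\alpha\beta}{2}\,u_y\bigl((s+1)\alpha,(l+1)\beta\bigr)
    \geq G(s+1,l+1,i)-G(s+1,l+1,i+1).
\end{equation*}
Therefore,
\begin{equation}
    \label{eq:twist}
    G(s+1,l,i)+G(s,l+1,i)\leq G(s,l,i)+G(s+1,l+1,i+1),
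\end{equation}
which holds trivially for $i\geq N$ as well.

Let $\mc{S}$ be a set of symbols containing $s$ caches and $l$ messages. Let
$i$ be the number of files that belong to $\mc{S}$ or equal $W_{d_k}$ for
some $Z_k,X_d\in\mc{S}$. Define
\begin{equation*}
    \tilde H(\mc{S})\defeq N-G(s,l,i).
\end{equation*}
This function is monotone and satisfies the decoding constraints. It has the
stated values on the files and on the set of all symbols, because
$G(0,0,i)=N-i$ and $G(s,l,N)=0$. Since
$\int_0^\infty u_1(0,\lambda)\,d\lambda=\sqrt{\pi/2}$, the second expression
in~\eqref{eq:v} gives
\begin{equation*}
    \tilde H(Z_k)\leq N\alpha\sqrt{\pi/8}=M,\qquad
    \tilde H(X_d)\leq N\beta\sqrt{\pi/8}=\frac{\pi N}{4M}.
\end{equation*}

For submodularity, it suffices to compare adding two new symbols to $\mc{S}$
separately and jointly. Suppose that they separately increase the triple
$(s,l,i)$ by the vectors $e$ and $e'$. Unless they are a cache and a message,
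they jointly increase it by at most $e+e'$. The required inequality then
follows from monotonicity and the nonnegative second differences.

In the remaining case, $e=(1,0,j)$ and $e'=(0,1,j')$, and the joint increase
is at most $(1,1,j+j'+1)$. With $i'\defeq i+j+j'$, the nonnegative second
differences give
\begin{align*}
    G(s+1,l,i+j)-G(s+1,l,i')&\leq G(s,l,i+j)-G(s,l,i'),\\
    G(s,l+1,i+j')-G(s,l+1,i')&\leq G(s,l,i)-G(s,l,i+j).
\end{align*}
Adding these to~\eqref{eq:twist} at $i'$ yields
\begin{equation*}
    G(s+1,l,i+j)+G(s,l+1,i+j')\leq G(s,l,i)+G(s+1,l+1,i'+1).
\end{equation*}
Together with monotonicity, this is the required
inequality.\hfill\IEEEQED

\end{document}
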